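# A universal threshold law for sequential decay in reactive scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential decay has been attributed to a layer along the boundary of the breakup basin, on the evidence of computed trajectories of a perturbed Calogero–Moser system. We prove this picture and determine the layer exactly. Near the breakup threshold we also find its weight: the breakup probability is proportional to $E^{3/2}$, and the ratio of the two decay times has an explicit distribution without free parameters. This is the case $N=3$ of a law for $N$ equal masses on a line with exponential attraction. Their direct breakup has probability proportional to $E^{(N-2)(N+3)/4}$, and the rescaled fragment momenta are distributed like the eigenvalues of a normalised traceless matrix from the Gaussian orthogonal ensemble.

## 1 Introduction

A collision that ends with three free particles need not release them together. One may leave at once while the other two stay close for much longer. Gonzalez Montoya, Jung and Seligman [1] proposed a classical explanation of this sequential decay. In a collinear Calogero–Moser model they found such events just inside the basin of the breakup channel. Their evidence is numerical. The absence of trapped motion and the smoothness of the basin boundary are stated without proof. The width of the layer and the share of sequential events are left undetermined.

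Bands of dissociating trajectories and their boundaries were studied earlier in molecular models [2, 3], also close to threshold [4], and in rearrangement scattering [5]. The idea that a threshold law comes from the instability of an escaping orbit of zero energy is due to Wannier [6]. It has been extended to many charged fragments [7] and to dipole forces [8]. We apply it to exponential forces. Their limiting dynamics is the Toda lattice with attractive sign, whose special solutions used below are known [9]. We are not aware of an earlier derivation of the resulting threshold law.

To measure how sequential a breakup is, compare the times at which the two gaps between neighbouring particles pass a large distance. Let $\rho\ge1$ be the limit of the larger time divided by the smaller, and put

$$
h(\rho)=\frac{(\rho-1)(\rho+2)(2\rho+1)}{2(1+\rho+\rho^2)^{3/2}},\qquad k_E=2(E/3)^{3/2}. \tag{1}
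$$

The function $h$ increases from $0$ to $1$, and $1-h(\rho)\sim 27/(8\rho^2)$.

The model of [1] has a coupling constant $D$, equal to $0.9$ in the computations there. For $0<D\le3/2$ and every energy $E>0$, we show that the breakup basin is the set $|K^+|<k_E$ for a continuous first integral $K^+$, and that $|K^+|=k_Eh(\rho)$ there (Theorem 1). We then prove the threshold law for any number of particles (Theorem 2). For $0<D<1$ and almost every beam of the kind used in [1], this law accounts for all breakup events near threshold. The share of these events with $\rho>\rho_0$ tends to $1-h(\rho_0)$ (Theorem 3).

Section 2 sets up the model and the tools. Section 3 contains the three theorems, and Section 4 discusses their scope.

## 2 The model and its asymptotic dynamics

### 2.1 The perturbed Calogero–Moser system and its $N$ particle relatives

Three unit masses $A,B,C$ move on a line, with their centre of mass at rest at the origin. Put $x=q_B-q_A$, $y=q_C-q_B$ and $z=x+y>0$, so that $q_B=(x-y)/3$. The Hamiltonian of [1] is

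$$
H=T_{\rm kin}-v_1-v_2+W,\qquad v_1=\frac{D}{\cosh^2x},\quad v_2=\frac{D}{\cosh^2y},\quad W=\frac1{\sinh^2z},
$$

where $T_{\rm kin}=\frac12|p|^2$. The equations of motion are

$$
\dot p_A=2v_1\tanh x-2W\coth z,\qquad \dot p_C=-2v_2\tanh y+2W\coth z,\qquad p_B=-p_A-p_C. \tag{2}
$$

The energy $H=E$ bounds the momenta and keeps $z$ away from zero, so the flow is complete. The reflection $x\leftrightarrow y$ is a symmetry.

More generally, consider $N\ge3$ unit masses with $q\in X=\{\sum q_i=0\}$ and potential $V=\sum_{i<j}U_{ij}(q_j-q_i)$. The $U_{ij}$ are smooth where they are finite. We assume that, as $x\to+\infty$,

$$
U_{i,i+1}(x)=-c_ie^{-2x}+O(e^{-(2+\delta)x}),\qquad U_{ij}(x)=O(e^{-2x})\quad(j>i+1). \tag{3}
$$

Here $c_i>0$ and $0<\delta<1$, and the estimates also hold for the first two derivatives. This class contains the model above for every $D>0$, as well as Morse chains with a common range.

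Shifting the $q_i$ by constants makes $c_i=1$. Write $x_i=q_{i+1}-q_i$, $w_i=e^{-2x_i}$ and $V_0=-\sum w_i$. Let $M=-V''$ and $M_0=-V_0''$, so that $\langle M_0\xi,\xi\rangle=4\sum w_i(\xi_{i+1}-\xi_i)^2$. For large $x_{\min}=\min x_i$,

$$
|\nabla(V-V_0)|\le Ce^{-(2+\delta)x_{\min}},\qquad \pm(M-M_0)\le Ce^{-\delta x_{\min}}M_0. \tag{4}
$$

For pairs that are not neighbours, the second bound follows from $U_{ij}''=O(w_i\cdots w_{j-1})$ and the Cauchy–Schwarz inequality.

Fix the convex region $\Omega=\{x_{\min}>\ell\}$, with $\ell$ so large that in $\Omega$ we have $M\ge M_0/2$ and $\dot p_1+\dots+\dot p_k\ge w_k$ for all $k<N$. If a trajectory stays in $\Omega$, the partial sums of its momenta are monotone and bounded. Hence the momenta converge, each $w_k$ is integrable, and all gaps tend to infinity. The limiting momentum satisfies

$$
\lambda\in\mathcal W=\{\lambda\in X:\lambda_1\le\dots\le\lambda_N\},\qquad |\lambda|^2=2E.
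$$

We write $\Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)$. A *Jacobi field* is a solution of the linearised equation $\ddot\xi=M(q(t))\xi$.

### 2.2 Arrangement channels, threshold orbits and beams

Let $\varepsilon=\dot x^2/4-v_1$ be the internal energy of the pair $AB$. A trajectory belongs to the basin $B_C$ if $p_C$ has a positive limit and $\varepsilon$ has a negative limit. The basin $B_A$ is the mirror image of $B_C$.

A trajectory belongs to the breakup basin $B_0$ if the three momenta have distinct limits. Let $g_1\le g_2$ be the two spacings between these limits. Then $\rho=g_2/g_1$.

For any $N$, a *threshold orbit* is a trajectory of energy zero on which all $x_i\to+\infty$. We denote the union of these orbits by $\Gamma$.

A *beam* is a $C^1$ family of initial states of energy $E$, parametrised by $E$ near zero and by $\phi$ in an open subset of $\mathbb R^{N-2}$. It meets $\Gamma$ *transversally* at $\phi_0$ if two conditions hold:

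- the state $(\phi_0,0)$ lies in $\Gamma$;
- no nonzero variation of $\phi$ produces a Jacobi field that is bounded as $t\to+\infty$.

The beams of [1] arrive in channel $A$, with internal energy $-(\sqrt D-I)^2$ for a fixed action $I\in(0,\sqrt D)$. Their reduced vibrational phase $\phi$ is uniformly distributed. The labels $(E,I,\phi)$ are $C^1$ coordinates on the incoming trajectories. This is the usual construction of wave operators: the coupling and its derivatives decay exponentially as $t\to-\infty$, while the derivative of the uncoupled flow grows only linearly.

### 2.3 Remnants of integrability

Define

$$
K=p_Ap_Bp_C+p_Av_2+p_Cv_1-p_BW.
$$

For $D=1$ this is the known cubic integral recalled in [1]. For general $D$, the terms of $\dot K$ that contain momenta cancel, leaving $\dot K=\dot p_Av_2+\dot p_Cv_1-\dot p_BW$. Equation (2) and the addition formulas for $\sinh z$ and $\cosh z$ give

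$$
\dot K=2D(1-D)\,\frac{\tanh y-\tanh x}{\cosh^2x\,\cosh^2y}. \tag{5}
$$

The next lemma replaces the virial inequality.

**Lemma 1.** Let $0<D\le3/2$ and $E\ge0$. Put

$$
\Lambda=(e^{6q_C}+e^{-6q_A})^{1/6},\quad u=\dot\Lambda/\Lambda,\quad m=e^{6q_C}\Lambda^{-6},\quad n=1-m,\quad \chi=m-n.
$$

Then

$$
\ddot\Lambda/\Lambda>(\chi u-2mn\,p_B)^2+2mn\,p_B^2+4mnE,\qquad \dot u\ge-16D\Lambda^{-2}. \tag{6}
$$

*Proof.* Let $\alpha=e^{-2x}$, $\beta=e^{-2y}$ and $S=\alpha+\beta$. Then $\Lambda^6=S/(\alpha\beta)^2$, $m=\alpha/S$ and $\chi=\tanh(y-x)$. Since $u=mp_C-np_A$ and $\dot m=-6mn\,p_B$,

$$
\dot u=6mn\,p_B^2+2W\coth z-2mv_2\tanh y-2nv_1\tanh x.
$$

We have $v_1\le4D\alpha$, $v_2\le4D\beta$ and $(\alpha\beta/S)^3\Lambda^6=mn<1$. These give the second inequality in (6).

From $p_C=u-np_B$ and $p_A=-u-mp_B$ we get $T_{\rm kin}=u^2+\chi up_B+(1-mn)p_B^2$. As $\chi^2=1-4mn$,

$$
u^2+6mn\,p_B^2=(\chi u-2mn\,p_B)^2+2mn\,p_B^2+4mn\,T_{\rm kin}.
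$$

Insert this and $T_{\rm kin}=E+v_1+v_2-W$ into $\ddot\Lambda/\Lambda=u^2+\dot u$. It remains to prove that

$$
Q=4mn(v_1+v_2)-2mv_2\tanh y-2nv_1\tanh x+2W(\coth z-2mn)
$$

is positive. In terms of $\alpha$ and $\beta$,

$$
\frac{SQ}{8\alpha\beta}=D\left[\frac{2\alpha}{(1+\alpha)^3}+\frac{2\beta}{(1+\beta)^3}-\frac{S\chi^2(2+\alpha+\beta)}{(1+\alpha)^2(1+\beta)^2}\right]+\frac{S(\coth z-2mn)}{(1-\alpha\beta)^2}.
$$

By symmetry take $\alpha\ge\beta$. Then $\alpha\ge S\chi^2$ and $(2+\alpha+\beta)/(1+\beta)^2\le2+\alpha$. The bracket is therefore at least

$$
-S\chi^2\frac{\alpha(3+\alpha)}{(1+\alpha)^3}\ge-\frac23S\chi^2,
$$

where we used $2-3\alpha+3\alpha^2+2\alpha^3>0$. Since $0<\alpha\beta<1$, the last term exceeds $S(1-2mn)=S(1+\chi^2)/2\ge S\chi^2$. Thus $Q>0$. ∎

For general $N$ the integrable reference system is the attractive Toda lattice with potential $V_0$. Its equations are $\ddot q_i=2(w_i-w_{i-1})$, with $w_0=w_N=0$. We use its standard determinant solutions and Lax matrix [9, 10].

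**Lemma 2.** For each $\lambda\in\mathcal W$ this lattice has a solution $q^\lambda(t)$, $t>0$, with $\dot q^\lambda\to\lambda$ and the following properties.

(a) We have $q^\lambda(t)=q^0(t)+g(t\lambda)$, where $g$ is smooth and $g(0)=0$. Also $w_i\le i(N-i)/(4t^2)$, with equality for $\lambda=0$.

(b) If $\Delta(\lambda)>0$, the matrix of Jacobi fields on $X$ that tends to the identity has determinant $Y(t,\lambda)/\Delta(\lambda)$. The function $Y(t,\cdot)$ is continuous on $\mathcal W$, and $Y(t,0)\ne0$.

*Proof.* Let $s=2t$. Let $f(s)$ solve $\prod_i(d/ds-\lambda_i)f=0$, with $f^{(N-1)}(0)=1$ and all lower derivatives zero at $0$. Put

$$
\tau_k=(-1)^{k(k-1)/2}\det\big(f^{(i+j)}\big)_{0\le i,j<k},\qquad \tau_0=1.
$$

The Cauchy–Binet formula and the Harish-Chandra formula for the Grassmannian [11] give

$$
\tau_k=\sum_{|J|=k}\frac{\exp(s\sum_{i\in J}\lambda_i)}{\prod_{i\in J,\,j\notin J}(\lambda_i-\lambda_j)}=b_ks^{k(N-k)}\int e^{s\operatorname{tr}(\operatorname{diag}(\lambda)\Pi)}\,d\Pi.
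$$

Here $b_k>0$ is a constant, and $d\Pi$ is the invariant probability measure on orthogonal projections of rank $k$ in $\mathbb C^N$. By continuity the integral formula also holds for coinciding $\lambda_i$. Thus $\tau_k>0$ and $\tau_N=1$.

Set $q^\lambda_{N+1-k}=\frac12\log(\tau_k/\tau_{k-1})$. Jacobi's determinant identity gives

$$
w_{N-k}=\tau_{k+1}\tau_{k-1}/\tau_k^2=-\partial_s^2\log\tau_k,
$$

which implies the equations of motion. The logarithm of the integral is a smooth function of $s\lambda$ and is convex in $s$. Its slope tends to the sum of the $k$ largest $\lambda_i$. This proves (a) and $\dot q^\lambda\to\lambda$.

Let $L$ be tridiagonal, with diagonal $p_i$, superdiagonal $1$ and subdiagonal $-w_i$. Then $\partial_sL=[L_-,L]$, where $L_-$ is the strictly lower part of $L$. The Hamiltonian vector field of the integral $\operatorname{tr}L^j/j$ gives the Jacobi field $y_j=\operatorname{diag}(L^{j-1})$ in $\mathbb R^N$. If $\Delta(\lambda)>0$, then $y_j\to(\lambda_i^{j-1})_i$. The determinant formula follows with $Y=\det(y_1,\dots,y_N)$, since the translation $y_1$ contributes a factor $1$.

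For $\lambda=0$ we have $y_j(t)=t^{1-j}y_j(1)$, so $t^2M_0y_j=j(j-1)y_j$. The Lax equation gives $(L^{j})_{NN}=(\partial_s+p_N)(L^{j-1})_{NN}$, and $p_N=f'/f$. Hence the last entry of $y_j$ is $f^{(j-1)}/f$. This is nonzero because $f=s^{N-1}/(N-1)!$. The $y_j$ are therefore eigenvectors for distinct eigenvalues, and $Y(t,0)\neq0$. ∎

## 3 The breakup basin and its boundary

### 3.1 The sequential layer at every energy

**Theorem 1.** Let $0<D\le3/2$ and $E\ge0$.

1. No trajectory is bounded in the future or in the past. The limits $K^\pm=\lim_{t\to\pm\infty}K$ exist and are continuous on $\{H\ge0\}$.
2. The basins are
$$
B_A=\{K^+<-k_E\},\qquad B_0=\{|K^+|<k_E\},\qquad B_C=\{K^+>k_E\}.
$$
For $E=0$ the remaining set $\{K^+=0\}$ is $\Gamma$.
3. On $B_0$ we have $|K^+|=k_Eh(\rho)$.
4. For $E>0$, the function $K^+$ is $C^1$ near $\{K^+=\pm k_E\}$, and its differential along the energy shell does not vanish there. The basin boundaries are therefore $C^1$ surfaces.

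*Proof.* **The limits.** By Lemma 1, $\Lambda$ is strictly convex. If it were bounded for $t\ge0$, the trajectory would stay in a compact set, because $q_A<q_C$. On that set $\ddot\Lambda$ would have a positive lower bound, which is impossible. So $\dot\Lambda$ is eventually positive.

Since $q_C,-q_A\le\max(|x|,|y|)$, equation (5) gives $|\dot K|\le C\Lambda^{-2}$. Once $\dot\Lambda(t)>0$, convexity gives $\int_t^\infty\Lambda^{-2}\le1/(\Lambda\dot\Lambda)(t)$. Thus $K$ converges locally uniformly in the initial state. Time reversal completes the proof of part 1.

**Slow escape.** Suppose that $\dot\Lambda$ stays bounded. Then $\Lambda/t$ has a positive limit, $tu\to1$, and $\ddot\Lambda$ is integrable. From (6) and $\dot\chi=-12mn\,p_B$ we obtain

$$
\int^\infty\big(t\dot\chi^2+\chi^2/t+t\,mnE\big)\,dt<\infty.
$$

As a function of $\log t$, $\chi$ is therefore square integrable together with its derivative, so $\chi\to0$. Then $mn\to1/4$, which forces $E=0$. Also $x-y\to0$, $z>0$ and $\Lambda\to\infty$, so $x,y\to+\infty$. The trajectory lies in $\Gamma$, and $K^+=0$.

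**Fast escape.** Otherwise $\dot\Lambda>4\sqrt D$ at some time. By (6), $u^2-16D\Lambda^{-2}$ is nondecreasing while $u>0$. Hence $u$ stays above a positive constant, and $|q|$ grows at least linearly.

We now use Dereziński's theorem [12]: for smooth pair potentials with bounded derivatives and forces $O(|x|^{-1-\mu})$, $\mu>0$, the limit $\lambda=\lim q(t)/t$ exists on every trajectory. It applies after we smooth $W$ in the energetically forbidden region. Here $\lambda\ne0$, so at most two of its components coincide.

Suppose first that the components are distinct. The forces then decay exponentially, and the trajectory lies in $B_0$. We have

$$
E=\tfrac13(g_1^2+g_1g_2+g_2^2),\qquad |K^+|=|\lambda_A\lambda_B\lambda_C|=\tfrac1{27}(g_2-g_1)(g_2+2g_1)(2g_2+g_1).
$$

Thus $|K^+|=k_Eh(\rho)<k_E$.

The case $\lambda_A=\lambda_C$ cannot occur. In that case $x$ and $y$ are eventually large with opposite signs, and the positive one has the larger modulus. Equation (2) then gives $\ddot z\ge4W\coth z>0$. A convex function that is $o(t)$ is nonincreasing, so $z$ is bounded. But then $\ddot z$ has a positive lower bound, a contradiction.

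If $\lambda_A=\lambda_B$, then $p_C\to\lambda_C>0$ and $\varepsilon\to\varepsilon^+=E-\frac34\lambda_C^2$, both exponentially fast. Since $x=o(t)$, we have $\varepsilon^+\le0$. The identity $p_Ap_B+v_1=p_C^2/4-\varepsilon$ gives

$$
K^+=\lambda_C(\lambda_C^2-E)\ge k_E, \tag{7}
$$

with equality exactly when $\varepsilon^+=0$. Equality requires $E>0$. The case $\lambda_B=\lambda_C$ is the mirror image. This proves parts 2 and 3.

**The boundary.** Fix a trajectory with $K^+=k_E>0$ and a small $\sigma>0$. At a late time, it and all sufficiently close trajectories satisfy

$$
|\varepsilon|<\sigma/2,\qquad |p_C-\lambda_C|<\sigma/2,\qquad |x|+|q_C-\lambda_Ct|<\sigma t.
$$

As long as $|\varepsilon|$ and $|p_C-\lambda_C|$ stay below $\sigma$, we have $|\dot x|\le4\sqrt\sigma$ wherever $v_1\le2\sigma$. It follows that $y,z\ge\lambda_Ct$. Then $\dot\varepsilon$ and $\dot p_C$ are $O(e^{-2\lambda_Ct})$, so these two bounds persist forever.

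Where $v_1\ge2\sigma$ we have $\dot x^2\ge2v_1$. Each passage through this interval of $x$ is thus monotone, and contributes at most a fixed constant to $\int v_1\,dt$. The duration of a complete passage tends to infinity as $\sigma\to0$. Consequently, for late times $t'<t$,

$$
\int_{t'}^t\|M\|\le C+o_{\sigma\to0}(1)\,(t-t').
$$

For a Jacobi field, the norm $\gamma|\xi|+|\dot\xi|$ has logarithmic derivative at most $\gamma+\|M\|/\gamma$. With $\gamma=\lambda_C/2$ and $\sigma$ small, it grows at most by a factor $Ce^{\lambda_C(t-t')}$.

The right side of (5) and its gradient are $O(e^{-2\lambda_Ct})$. We may therefore differentiate $K^+=K+\int_{t'}^\infty\dot K\,dt$ under the integral. So $K^+$ is $C^1$, and $dK^+-dK=O(e^{-2\lambda_Ct'})$ at the state reached at time $t'$.

On the fixed trajectory, $(\frac d{dt}\sinh x)^2=4D+4\varepsilon\cosh^2x\to4D$. Hence $|\dot x|\sim1/t$. Varying only the momenta, we find

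$$
\frac{\partial(H,K^+)}{\partial(\dot x,p_C)}=\dot x\Big(\frac98p_C^2-\frac\varepsilon2\Big)+O(e^{-2\lambda_Ct}),
$$

which is nonzero for large $t$. Since $H$ and $K^+$ are invariant, part 4 follows. ∎

The events with $\rho>\rho_0$ thus form exactly the layer $h(\rho_0)k_E<|K^+|<k_E$. Suppose that a beam crosses the basin boundary with $\partial_\phi K^+\neq0$. As $\rho_0\to\infty$, the width of the layer at that crossing is asymptotic to

$$
\frac{27k_E}{8\,|\partial_\phi K^+|\,\rho_0^{2}}.
$$

### 3.2 The side of the 2-fragment channels

The next two lemmas show that, near a threshold orbit, a pair which stops separating cannot break up later.

**Lemma 3.** For $0<D\le1$ and $E\ge0$, the set $\{q_B<0,\ K>k_E\}$ is forward invariant and lies in $B_C$. Its mirror image $\{q_B>0,\ K<-k_E\}$ lies in $B_A$.

*Proof.* By (5), $K$ is nondecreasing while $q_B<0$. A first exit would therefore have $q_B=0$, $p_B\ge0$ and $K>k_E$. At $q_B=0$ we have $v_1=v_2$. Eliminating $v_1$ with the energy and using $p_Ap_C\le p_B^2/4$ gives

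$$
K=\tfrac12p_B\big(E+3p_Ap_C-p_B^2-3W\big)\le p_B\big(E/2-p_B^2/8\big)\le k_E.
$$

So there is no exit, and $K^+>k_E$. ∎

**Lemma 4.** Let $0<D\le1$ and $E\ge0$. There is $\sigma>0$, independent of $E$, with the following property. Suppose that at time $t_0$

$$
x,y>1/\sigma,\qquad |q_B|<\sigma,\qquad |p_B|<\sigma\dot z.
$$

Then either $\dot x,\dot y>0$ for all $t\ge t_0$, or the trajectory lies in $B_A\cup B_C$.

*Proof.* Initially $\dot x=(\dot z+3p_B)/2$ and $\dot y=(\dot z-3p_B)/2$ are positive. Let $t_1$ be the first time at which one of them vanishes, say $\dot x$. Up to that time $x$ and $y$ are large, so $W\le(v_1+v_2)/2$ and

$$
0<(v_1+v_2)/2\le T_{\rm kin}\le\dot z^2/3.
$$

All forces are therefore $O(\dot z^2)$. The ratio $b=p_B/\dot z$ satisfies $|b|\le1/3$, and hence $|(b^2)\dot{}\,|\le C|p_B|$. At $t_1$ it equals $-1/3$.

We claim that $q_B(t_1)\le0$. For large $x$ and $y$, the acceleration $\ddot q_B$ has the sign of $q_B$. If $q_B(t_1)>0$, following the trajectory backwards shows that $q_B>0$ and $p_B<0$ on all of $[t_0,t_1]$. Then $\int_{t_0}^{t_1}|p_B|\,dt<\sigma$, so $1/9-\sigma^2\le C\sigma$. This is false for small $\sigma$.

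At $t_1$ we thus have $v_1\ge v_2$, $p_C>0$ and $p_A=p_B=-p_C/2$. Therefore

$$
K=p_C^3/4+p_C(v_1-v_2/2+W/2)>p_C^3/4>k_E,
$$

where the last step uses $E<\frac34p_C^2$. Since $p_B<0$, Lemma 3 applies immediately after $t_1$. ∎

### 3.3 The side of the breakup channel

In this subsection $N\ge3$ is arbitrary and the potentials satisfy (3). Let $\mathcal S$ be the set of unit vectors in $\mathcal W$, with surface measure $d\omega$.

**Theorem 2.** Suppose that a beam meets $\Gamma$ transversally at $\phi_0$. For every sufficiently large $t_0$ there is a neighbourhood $\mathcal U$ of $\phi_0$ with the following property. For small $E>0$, let $Z_E$ be the set of $\phi\in\mathcal U$ whose trajectories stay in $\Omega$ for $t\ge t_0$.

Then $\phi\mapsto\omega=\lambda/\sqrt{2E}$ is a homeomorphism from $Z_E$ onto $\mathcal S$. Over the interior of $\mathcal S$ it is a $C^1$ diffeomorphism, and

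$$
d\phi=(\kappa+o(1))\,E^{(N-2)(N+3)/4}\,\Delta(\omega)^{1+O(E^{\delta/2})}\,d\omega. \tag{8}
$$

Here $\kappa>0$, the errors are uniform in $\omega$, and $\delta$ may have to be decreased.

We call the trajectories over the interior of $\mathcal S$ the *direct breakups*. By (8), their measure is asymptotic to a positive multiple of $E^{(N-2)(N+3)/4}$. The normalised density of $\omega$ converges uniformly to a multiple of $\Delta(\omega)$. This is the law of the ordered eigenvalues of $G/\sqrt{\operatorname{tr}G^2}$, where $G$ is a traceless matrix from the Gaussian orthogonal ensemble.

The proof needs two lemmas. The first compares true trajectories with Toda trajectories, uniformly for all later times.

**Lemma 5.** Let $t_0$ be large, $\lambda\in\mathcal W$ and $|a-q^\lambda(t_0)|<1/2$. Exactly one trajectory has $q(t_0)=a$, stays in $\Omega$ afterwards, and has limiting momentum $\lambda$. Its momentum $P(a,\lambda)$ at time $t_0$ is continuous in $(a,\lambda)$. After decreasing $\delta$ if necessary,

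$$
|q(t)-q^\lambda(t)|\le C(t^{-\delta}+|\lambda|^\delta)\qquad(t\ge t_0). \tag{9}
$$

Every threshold orbit satisfies $q-q^0\to0$ and $t(\dot q-\dot q^0)\to0$.

*Proof.* The difference $\xi=q-q^\lambda$ solves $\ddot\xi=\bar M\xi+F$. Here $\bar M\ge0$ is the average of $M$ over the segment from $q^\lambda$ to $q$, and $F=-\nabla(V-V_0)(q^\lambda)$. By (4) and Lemma 2, $F=O(t^{-2-\delta})$. Let $\nu(t)\ge0$ be the least eigenvalue of $\bar M$ on $X$. Then $r=|\xi|$ satisfies

$$
\ddot r\ge\nu r-Ct^{-2-\delta} \tag{10}
$$

in the sense of distributions. If $\dot\xi$ vanishes at a time $T\le\infty$, it follows that $\dot r\le Ct^{-1-\delta}$ before $T$.

For existence, consider $\ddot\xi=\vartheta(\bar M\xi+F)$ with $\vartheta\in[0,1]$, $\xi(t_0)=a-q^\lambda(t_0)$ and $\dot\xi(T)=0$. Any solution with $r\le1$ in fact has $r\le\frac12+Ct_0^{-\delta}<1$. The Leray–Schauder theorem gives a solution for $\vartheta=1$. It has $|\ddot\xi|\le Ct^{-2}$ and $|\dot\xi|\le C/t$, so a subsequence converges as $T\to\infty$ to the required trajectory.

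The distance between two trajectories in $\Omega$ is a convex function of time. If they have the same limiting momentum, this distance is nonincreasing. That gives uniqueness. Continuity of $P$ follows from uniqueness and the uniform bounds.

For (9) we may assume $|\lambda|<1/t_0$. Put $t_1=1/|\lambda|$, or take $t_1$ arbitrarily large if $\lambda=0$. On $[t_0,t_1]$, Lemma 2(a) gives $\nu\ge ct^{-2}$, with $c>0$ depending only on $N$. Decrease $\delta$ so that $\delta(1+\delta)\le c/2$, and put

$$
\bar r=C_1\big(t^{-\delta}+2t_1^{-2\delta}t^\delta\big).
$$

For large $C_1$, the function $e=r-\bar r$ satisfies $\ddot e\ge ct^{-2}e$, $e(t_0)\le0$ and $\dot e(t_1)\le0$. Hence $r\le\bar r\le3C_1t^{-\delta}$ on $[t_0,t_1]$. For later times, integrate $\dot r\le Ct^{-1-\delta}$.

On a threshold orbit, take $\lambda=0$. Then $\dot\xi\to0$, so $r$ is bounded, and $\nu\ge c't^{-2}$ for some $c'>0$. By (10), $r+C't^{-\delta}$ is bounded and convex, with second derivative at least $c'rt^{-2}$. It therefore converges, and $\int^\infty r\,dt/t<\infty$. So $r\to0$. Finally $\ddot\xi=o(t^{-2})$, and hence $\dot\xi=o(1/t)$. ∎

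The second lemma is a version of Hopf's construction of stable Jacobi fields [13].

**Lemma 6.** Let $M(t)$ be continuous and symmetric, with $0\le M(t)\le Ct^{-2}$. For given $t$ and $e\in X$, the equation $\ddot\eta=M\eta$ has exactly one solution with $\eta(t)=e$ that is bounded in the future. It satisfies $\dot\eta(t)=-R(t)e$, where $R(t)$ is symmetric and

$$
\langle R(t)e,e\rangle=\inf_{\eta(t)=e}\int_t^\infty\big(|\dot\eta|^2+\langle M\eta,\eta\rangle\big). \tag{11}
$$

Moreover $0\le R(t)\le C/t$. For fixed $C$, the matrix $R(t)$ is continuous under locally uniform convergence of $M$.

*Proof.* The norm of any solution is convex. For a bounded solution it is therefore nonincreasing, which gives uniqueness.

Now minimise the integral over $[t,T]$ with a free right end. The minimiser has $\dot\eta(T)=0$, so its norm is nonincreasing too. It has $\dot\eta(t)=-R_Te$, where $\langle R_Te,e\rangle$ is the minimum. Extending it by a constant shows that the infimum in (11) exceeds this minimum by at most $C|e|^2/T$.

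Letting $T\to\infty$ proves existence, (11) and continuity. A constant trial function gives $R\le C/t$. ∎

*Proof of Theorem 2.* **The parametrisation.** The difference of two trajectories from Lemma 5 with the same $\lambda$ is bounded. It solves a linear equation whose matrix is an average of $M$. Lemma 6 therefore gives

$$
\partial_aP(a,\lambda)=-R(t_0),
$$

and this derivative is continuous in $(a,\lambda)$, including at $\lambda=0$. In particular, the graph of $P(\cdot,0)$ is a $C^1$ piece of $\Gamma$. Its tangent vectors are exactly the initial data of bounded Jacobi fields.

Let $(a,p)(\phi,E)$ be the state of the beam at time $t_0$. By Lemma 5 and Section 2.1, a trajectory near $(\phi_0,0)$ stays in $\Omega$ exactly when

$$
p(\phi,E)=P(a(\phi,E),\lambda) \tag{12}
$$

for some $\lambda\in\mathcal W$. In that case $|\lambda|^2=2E$.

The derivative of (12) with respect to $(\phi,E)$ is the square matrix $\mathcal B=\partial p+R(t_0)\,\partial a$. At $(\phi_0,0)$, a vector in its kernel produces a bounded Jacobi field. It is tangent to the graph of $P(\cdot,0)$, on which $H=0$, so it does not change $E$. By transversality it is zero.

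The implicit function theorem with the continuous parameter $\lambda$ now gives a locally unique continuous solution $(\phi,E)(\lambda)$ for all small $\lambda\in\mathcal W$. Since a trajectory determines its $\lambda$, this proves the homeomorphism.

**The Jacobian.** Suppose that $\Delta(\lambda)>0$. The forces and their derivatives then decay exponentially, so $\lambda$ is locally a $C^1$ function of the initial state. There is also a matrix Jacobi field $\eta$ that tends exponentially fast to the identity. By Lemma 6, $\dot\eta=-R\eta$.

For any Jacobi field $\xi$, the Wronskian $\eta^{\mathsf T}\dot\xi-\dot\eta^{\mathsf T}\xi$ is constant. Its limit is the variation of $\lambda$. Thus $\partial\lambda/\partial(\phi,E)=\eta(t_0)^{\mathsf T}\mathcal B$, and

$$
d\phi\,dE=|\det\mathcal B|^{-1}\exp\Big(-\int_{t_0}^\infty\operatorname{tr}R\,dt\Big)\,d\lambda. \tag{13}
$$

Let $R^\lambda$ be the corresponding matrix for the Toda trajectory $q^\lambda$. Lemma 2(b) says that

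$$
\exp\int_{t_0}^\infty\operatorname{tr}R^\lambda\,dt=\frac{Y(t_0,\lambda)}{\Delta(\lambda)}. \tag{14}
$$

By (4) and (9), the quadratic forms $M(q(t))$ and $M_0(q^\lambda(t))$ agree up to the relative error $C(t^{-\delta}+|\lambda|^\delta)$. This error decreases with $t$, so (11) transfers it to $R$ and $R^\lambda$:

$$
|\operatorname{tr}(R-R^\lambda)|\le C(t^{-\delta}+|\lambda|^\delta)\operatorname{tr}R^\lambda.
$$

Using $\operatorname{tr}R^\lambda\le C/t$ and (14), we obtain for small $\lambda$ and any $T>t_0$

$$
\int_T^\infty|\operatorname{tr}(R-R^\lambda)|\,dt\le CT^{-\delta}+C|\lambda|^\delta\,|\log\Delta(\lambda)|.
$$

The integral of $\operatorname{tr}(R-R^\lambda)$ over $[t_0,T]$ is continuous at $\lambda=0$. Its value there converges as $T\to\infty$. Consequently

$$
\int_{t_0}^\infty\operatorname{tr}(R-R^\lambda)\,dt=\text{const}+o(1)+O\big(|\lambda|^\delta|\log\Delta(\lambda)|\big). \tag{15}
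$$

Insert (14) and (15) into (13). Both $\det\mathcal B$ and $Y(t_0,\lambda)$ have nonzero limits as $\lambda\to0$. Finally,

$$
\Delta(\lambda)=|\lambda|^{N(N-1)/2}\Delta(\omega),\qquad d\lambda=|\lambda|^{N-3}\,dE\,d\omega,\qquad |\lambda|^\delta\log|\lambda|\to0.
$$

The total power of $|\lambda|=\sqrt{2E}$ is $(N-2)(N+3)/2$. This proves (8). ∎

Transversal beams exist for every $N$. For example, fix a late configuration of a threshold orbit and let $\phi$ be the direction of the momentum. The resulting nonzero Jacobi fields vanish initially, so they are unbounded by Lemma 6.

### 3.4 The share of sequential decays

We return to the three particle model and the beams of [1]. The final direction $\theta\in(0,\pi)$ used there is given by $\lambda_B=-2\sqrt{E/3}\,\cos\theta$.

**Theorem 3.** Let $0<D<1$. For almost every action $I\in(0,\sqrt D)$ there is an integer $J(I)\ge0$ such that, for all small $E>0$, the phases leading to breakup form exactly $J(I)$ intervals. We have $J(I)>0$ whenever such an $I$ is close enough to $\sqrt D$.

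If $J(I)>0$, then as $E\downarrow0$,

$$
\operatorname{Prob}(\text{breakup})=(C(D,I)+o(1))\,E^{3/2},\qquad C(D,I)>0.
$$

Conditional on breakup, the density of $\theta$ converges uniformly to $\frac32|\sin3\theta|$ on $(\pi/3,2\pi/3)$, and

$$
\operatorname{Prob}(\rho>\rho_0\mid\text{breakup})\longrightarrow1-h(\rho_0)\qquad(\rho_0\ge1). \tag{16}
$$

*Proof.* **Transversality.** By Lemma 5, $\Gamma$ is covered by countably many $C^1$ surfaces: the graphs of $P(\cdot,0)$ for large integers $t_0$, transported back by the flow. They cut the cylinder of incoming labels $(I,\phi)$ at $E=0$ in $C^1$ curves. Apply Sard's theorem to the function $I$ on these curves. For almost every $I$, all intersections of the beam with $\Gamma$ are transversal. Fix such an $I$.

**Counting all breakups.** On a threshold orbit, Lemmas 2 and 5 give $q_B\to0$, $tp_B\to0$ and $t\dot z\to2$. So Lemma 4 applies at a late time to all nearby trajectories with $E\ge0$. Each of them either stays in $\Omega$ or ends in a 2-fragment channel.

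At $E=0$, local uniqueness in (12) now shows that each intersection with $\Gamma$ is isolated. The intersections form the zero set of the continuous function $K^+$ on a circle. Their number $J(I)$ is therefore finite.

Outside small neighbourhoods of these points, $|K^+|$ has a positive lower bound at $E=0$. By Theorem 1 there is no breakup there for small $E$. Inside each neighbourhood the breakups are exactly the direct ones, and by Theorem 2 they fill one interval.

For $N=3$, the arc $\mathcal S$ is $\pi/3\le\theta\le2\pi/3$. On it $\Delta$ is proportional to $|\sin3\theta|$, and $h(\rho)=|K^+|/k_E=|\cos3\theta|$. Summing (8) over the intervals gives the stated limits.

**Existence of intersections.** A threshold orbit never enters either set of Lemma 3, so $q_BK\ge0$ along it at all times. By (5), $|K|$ is then nonincreasing. If $K^-=0$, it follows that $K\equiv0$, and (5) gives $x\equiv y$.

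The graph of $P(\cdot,0)$ over the disc of Lemma 5 is connected. At its points with $x\ne y$ we have just shown that $K^-\ne0$. At its points with $x=y$, uniqueness and reflection symmetry give $x\equiv y$, so $K^-=0$. By continuity, $|K^-|$ takes every sufficiently small positive value on $\Gamma$.

By Theorem 1 and the time reverse of (7), such an orbit arrives in a 2-fragment channel with internal energy $-\frac34|K^-|^{2/3}$. By reflection we may take this channel to be $A$. Hence every beam with $I$ close to $\sqrt D$ meets $\Gamma$. ∎

## 4 Conclusions

For $0<D\le3/2$, the layer proposed in [1] has an exact description at every positive energy. The value of one first integral fixes both the final channel and the ratio of the two decay times.

Near threshold, the share of sequential events no longer depends on the coupling or on the incoming vibration. For example, (16) says that about $3\%$ of all breakups have a second decay time more than ten times the first. The limiting density is

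$$
h'(\rho)=\frac{27}{4}\,\frac{\rho+\rho^2}{(1+\rho+\rho^2)^{5/2}},\qquad\rho\ge1.
$$

Atas, Bogomolny, Giraud and Roux [14] obtained this distribution for the ratio of level spacings of a random $3\times3$ matrix. Here it arises without any chaos. The Vandermonde factor is the Jacobian from the fragment momenta to the Toda integrals, and the same factor governs direct breakup into any number of fragments.

The results are classical and collinear, and they assume equal masses and a common exponential range. Theorem 2 counts the direct breakups near one threshold orbit. We have proved that such events exhaust the breakup of a beam only for the three particle model with $D<1$. We have not decided whether that model has trapped orbits of positive energy when $D>3/2$.
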